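\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Push}{Push}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\newcommand{\Z}{\mathbb{Z}}

\title{Monodromies in an $R_2$-move for fibers of arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An $R_2$-move pushes two arcs of indefinite folds across each other and back, and it can change the monodromy in the region between them. Hayano described these changes when the lowest fibers have genus at least two. We determine them for every pair of disjoint vanishing cycles, in every genus. They form the group generated by eyeglass twists. Each of them is produced by a single move, and no other homotopy fixed near the boundary produces more. We compare this group with the intersection of kernels in Hayano's theorem, and so decide exactly when that theorem holds. We apply the results to flip and slip and to Williams diagrams.
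\end{abstract}

\maketitle

\section{Introduction}

Since Auroux, Donaldson and Katzarkov \cite{ADK} related near-symplectic structures to broken Lefschetz fibrations, maps to surfaces with indefinite folds have become a standard way of presenting $4$-manifolds. Homotopic fibrations are connected by a short list of moves (see \cite{Lek}, \cite{Wil} and \cite{GK}), and Williams \cite{Wil}, \cite{Wil2} showed that every closed oriented $4$-manifold is encoded by a cyclic sequence of vanishing cycles. To calculate with such sequences, one has to know what each move does to monodromies.

For the \emph{$R_2$-move} this problem was studied by Hayano \cite{H}. Take two parallel folds whose vanishing cycles $c,d$ are disjoint curves in the fiber $\Sigma$ between them. The move exchanges the folds over an interval and then restores their order. In between, a fiber $S$ appears, which is obtained from $\Sigma$ by surgery along both curves. The resulting change of monodromy lies in the intersection $K$ of the kernels of the surgery homomorphisms $\Phi_c$ and $\Phi_d$. Hayano proved the converse under two assumptions: if $c,d$ are non-separating and every component of $S$ has genus at least two, then each element of $K$ is realized by a succession of $R_2$-moves \cite[Theorem 3.9]{H}. For smaller genera he passed to mapping class groups with marked points, which come from auxiliary sections \cite[Section 5]{H}.

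This theorem underlies the handleslide move of \cite{Wil2}, which carries the same restriction on $S$, and it is used for simplified trisections in \cite{H2}. Behrens and Hayano \cite{BH} proved its analogue for cusp merges, where $c$ and $d$ meet once. To our knowledge, the monodromies of $R_2$-moves have not been determined without Hayano's assumptions.

The purpose of this paper is to determine them in all cases. Let $R$ be the group generated by the elements $t_\delta\cdot t_c^{-1}\cdot t_d^{-1}$, where $\delta$ is a band sum of $c$ and $d$. We will prove, with no assumption on the genus or on whether the curves separate, that the possible changes of monodromy are exactly the elements of $R$ (Theorem \ref{main}). Each element is realized by \emph{one} $R_2$-move, which is new also in high genus. Moreover, no other deformation fixed near the boundary gives anything outside $R$. We will also compute $K/R$ (Theorem \ref{quotient}). In the setting of \cite{H}, where $c,d$ are non-separating and $\Sigma=\Sigma_{g+1}$, the answer is as follows.
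\begin{center}
{\renewcommand\arraystretch{1.2}
\begin{tabular}{|l|l|}
\hline
the surface $S$ & the group $K/R$\\
\hline
$\Sigma_{g-1}$, $g\neq2$ & trivial\\
$\Sigma_{g-1}$, $g=2$ & $\Z^2$\\
$\Sigma_{g_1}\amalg\Sigma_{g_2}$, $g_1,g_2\geq1$ & $\Z^{2k}$, where $k=\#\{i\mid g_i=1\}$\\
$S^2\amalg\Sigma_g$ ($c$ isotopic to $d$) & an extension of $\pi_1(\Sigma_g)^2/Z$ by $\Z/2$\\
\hline
\end{tabular}}
\end{center}
Here $Z$ is the center of $\pi_1(\Sigma_g)$, embedded diagonally. Thus Hayano's theorem remains true for $g=1$ and $S=S^2$, and it fails in every other case which it excludes.

Several ingredients come from earlier work. The generators of $R$, their realization one at a time, and the passage to braid groups are due to Hayano \cite[Section 3]{H}. In the theory of Heegaard splittings these generators are the \emph{eyeglass twists} of Freedman and Scharlemann \cite{FS} (see \cite{Z} for the formula), and we use this name. It is well known that torus fibers allow logarithmic transformations which the monodromy does not see \cite{ADK}, \cite{GK}; they are the source of the factors $\Z^2$. The factor $\Z/2$ is a sphere twist, which we detect with a trivialization of the tangent bundle, as in \cite{BBP}.

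Section \ref{prelim} fixes notation. In Section \ref{algebra} we compare $R$ with $K$, and in Section \ref{annulus} we prove the main theorem. Section \ref{flip} treats flip and slip. In Section \ref{appl} we give Williams diagrams of genus three which differ by elements of $K$ and describe different $4$-manifolds. Statement numbers in \cite{H} refer to the arXiv version of March 2012.

\section{Preliminaries}\label{prelim}

\subsection{Wrinkled fibrations}

Manifolds are compact and oriented, and diffeomorphisms preserve orientations. We put $I=[0,1]$ and $S^1=I/\partial I$. A \emph{wrinkled fibration} is a smooth map $F:X\to B$ from a $4$-manifold to a surface such that $F^{-1}(\partial B)=\partial X$ and all singularities are indefinite folds or cusps. The local model of a fold is $(t,x,y,z)\mapsto(t,w)=(t,x^2+y^2-z^2)$. The circle which shrinks to the fold point from the side $w>0$ is its \emph{vanishing cycle}.

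\begin{lem}\label{lift}
Let $J$ be $I$ or $S^1$, and let $F$ be a proper map to $I\times J$ whose singular set consists of folds and is mapped diffeomorphically onto $\{a_1,a_2\}\times J$, where $0<a_1<a_2<1$. Let $h:N\to I$ be the Morse function obtained by restricting $F$ over $I\times\{0\}$. If $J=I$, then $F$ is isomorphic to $h\times\id$. If $J=S^1$, then $F$ is the mapping torus of a diffeomorphism of $N$ preserving $h$.
\end{lem}

\begin{proof}
It suffices to lift the vector field $\partial_s$ along $J$. By a partition of unity this is a local problem, and it is trivial at regular points. In the coordinates of a fold, $\partial_s$ is tangent to $\{w=0\}$, so it has the form $a\partial_t+wb\,\partial_w$. It lifts to $a\partial_t+\frac b2(x\partial_x+y\partial_y+z\partial_z)$.
\end{proof}

\subsection{Mapping class groups and surgery homomorphisms}

Let $S$ be a closed surface, possibly disconnected, and let $U\subset S$ be a finite set. We write $\Mod(S)$ for the mapping class group, and $\Mod(S,U)$ for that of diffeomorphisms fixing $U$ pointwise. As in \cite{H}, products of mapping classes and of paths are read from left to right. The usual composition is denoted by $\circ$, and $t_e$ is the Dehn twist along $e$. We will use the following standard facts.

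\begin{enumerate}
\item[(A)] Let $e\subset S$ be an essential simple closed curve, and let $S_e$ be obtained by cutting along $e$ and capping with two disks. Isotopic diffeomorphisms preserving $e$ are isotopic through such diffeomorphisms \cite{Gr}. Hence we have the \emph{surgery homomorphism} $\Phi_e$ from the stabilizer of $e$ to $\Mod(S_e)$. On classes preserving the orientation of $e$, we can keep the centers of the disks as marked points. The kernel of this refined homomorphism is generated by $t_e$. For two disjoint non-isotopic essential curves, the analogous kernel is generated by the two twists \cite[Proposition 3.20]{FM}.

\item[(B)] Let $C_U$ be the component of the space of injections $U\to S$ containing the inclusion, and put $P_U=\pi_1(C_U)$. There is an exact sequence \cite{Bi}
\[
\pi_1\Diff_0(S)\xrightarrow{\ \iota_U\ }P_U\xrightarrow{\ \Push\ }\Mod(S,U)\longrightarrow\Mod(S).
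\]

\item[(C)] For connected $S$, the group $\pi_1\Diff_0(S)$ is trivial if the genus is at least two, and it consists of the loops of translations if $S$ is a torus \cite{EE}. The group of diffeomorphisms of a disk which are the identity near the boundary is contractible \cite{Sm}.

\item[(D)] Let a circle of folds have embedded image and vanishing cycle $e$. If the monodromy along the side containing $e$ is $\varphi$, then that along the other side is $\Phi_e(\varphi)$ (see \cite{Ba} and \cite[Section 2.1]{H2}).
\end{enumerate}

\subsection{Bands and $R_2$-moves}

\begin{defn}
Let $F:X\to B$ be a wrinkled fibration. A rectangle $Q\cong I\times I$ in $B$ is a \emph{band} if it satisfies the following conditions:
\begin{enumerate}
\item the singular set over $Q$ consists of two arcs of folds, mapped diffeomorphically onto $\{a_1\}\times I$ and $\{a_2\}\times I$, where $0<a_1<\frac12<a_2<1$;
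\item the fiber $\Sigma$ over $(\frac12,0)$ is connected, and it contains the vanishing cycles $c,d$ of these arcs as disjoint essential curves.
\end{enumerate}
We denote by $\theta_F$ the isotopy class of the parallel transport along $\{\frac12\}\times I$.

A \emph{modification} of $F$ over $Q$ is a wrinkled fibration $F':X\to B$ which agrees with $F$ outside a compact subset of $F^{-1}(\Int Q)$, maps $F^{-1}(Q)$ to $Q$, and has $Q$ as a band. An \emph{$R_2$-move} over $Q$ is a homotopy, supported in such a compact subset, from $F$ to a modification, in which no new singularity appears and the images of the two arcs cross to form one bigon and then separate again.
\end{defn}

Nothing is lost by taking $c$ and $d$ essential. Surgery along an inessential curve only splits off a sphere, so in that case the transport along the adjacent edge of $Q$ determines $\theta_F$.

\section{Eyeglass twists and the kernels of $\Phi_c$ and $\Phi_d$}\label{algebra}

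Let $c,d$ be disjoint essential simple closed curves in a closed connected surface $\Sigma$. Take disjoint annular neighborhoods $A_c,A_d$, and put $\Sigma^\circ=\Sigma\setminus\Int(A_c\cup A_d)$. Capping $\Sigma^\circ$ with four disks gives a closed surface $S$. Let $V=\{v_1,v_2\}$ and $W=\{w_1,w_2\}$ be the centers of the disks replacing $A_c$ and $A_d$, respectively. We put $U=V\cup W$ and denote by $D_x$ the disk centered at $x\in U$.

We call $(c,d)$ \emph{degenerate} if $c$ bounds a disk in $\Sigma_d$ or $d$ bounds a disk in $\Sigma_c$. Such a disk contains one or two of the capping disks. In the first case $c$ and $d$ are isotopic. In the second case one curve bounds a one-holed torus in which the other is non-separating.

Let $G\subset\Mod(\Sigma)$ be the stabilizer of the isotopy classes of the \emph{oriented} curves $c$ and $d$. Each $\varphi\in G$ has a representative $\mu$ supported in $\Int\Sigma^\circ$, which extends by the identity to a diffeomorphism $\mu_S$ of $S$. This defines a surjection
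\[
G\longrightarrow\Mod(S,U),\qquad\varphi\longmapsto\bar\varphi=[\mu_S],
\]
with kernel $\langle t_c,t_d\rangle$, by (A). (If $c$ and $d$ are isotopic, apply (A) to $c$ alone; the annulus between the curves becomes a sphere with two marked points, which contributes nothing.) Applying (A) in $\Sigma_d$, we obtain the following statement, and likewise the one with $(c,V)$ and $(d,W)$ exchanged.
\begin{itemize}
\item[$(*)$] Suppose that $c$ is essential in $\Sigma_d$. Then $t_c$ has infinite order in $\Mod(\Sigma_d)$, and $\Phi_d(\varphi)$ is a power of $t_c$ if and only if $\bar\varphi$ is trivial in $\Mod(S,V)$.
\end{itemize}

We define
\[
K=G\cap\Ker\Phi_c\cap\Ker\Phi_d.
\]
If $c$ and $d$ are not isotopic, then $K$ is all of $\Ker\Phi_c\cap\Ker\Phi_d$. Indeed, an element of $\Ker\Phi_c$ preserves the two sides of a separating $c$. A non-separating $c$ is essential in $\Sigma_d$, so it is not isotopic there to its reverse.

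Let $\eta\subset\Sigma^\circ$ be an embedded arc from $\partial D_v$ to $\partial D_w$, where $v\in V$ and $w\in W$. Let $\delta(\eta)$ be the boundary of a regular neighborhood of $D_v\cup\eta\cup D_w$ in $S$. We call
\[
\tau_\eta=t_{\delta(\eta)}\cdot t_c^{-1}\cdot t_d^{-1}
\]
an \emph{eyeglass twist}, and we denote by $R=R(c,d)$ the group generated by all of them. It is normalized by every diffeomorphism preserving $c$ and $d$. Since $\delta(\eta)$ is isotopic to $d$ in $\Sigma_c$ and to $c$ in $\Sigma_d$, we have $R\subset K$.

The first lemma is a variant of \cite[Lemma 3.2]{H} and of Goldberg's theorem \cite{Go}.

\begin{lem}\label{braid}
The forgetful map $(p_V,p_W):P_U\to P_V\times P_W$ is surjective, and $\Push$ sends its kernel onto the image of $R$ in $\Mod(S,U)$.
\end{lem}

\begin{proof}
The space $C_U$ is the complement in $C_V\times C_W$ of the closed submanifolds $\Delta_{vw}=\{v=w\}$ of codimension two, where $v\in V$ and $w\in W$ lie in the same component of $S$. Any two of these are disjoint or transverse, and each stays connected when the others are removed. By general position the map is surjective, and its kernel is normally generated by one meridian of each $\Delta_{vw}$.

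For every arc $\eta$ as above, moving $v$ along $\eta$, once around $w$ and back gives such a meridian. Its image under $\Push$ is $t_{\delta(\eta)}^{\pm1}=\bar\tau_\eta^{\pm1}$. The set of these twists is invariant under conjugation in $\Mod(S,U)$, and the lemma follows.
\end{proof}

For $\varphi\in K$, the diffeomorphism $\mu_S$ is isotopic to the identity. This follows from $(*)$ if $c$ is essential in $\Sigma_d$, and from $S\cong\Sigma_d\amalg S^2$ otherwise. Hence $\bar\varphi=\Push(\beta)$ for some $\beta\in P_U$, which is unique up to the image of $\iota_U$. Let $\tr(\beta)=(a_x)_{x\in U}$ be the collection of loops traced by the four points. We obtain a homomorphism
\[
o:K\longrightarrow\Pi=\Bigl(\prod_{x\in U}\pi_1(S,x)\Bigr)\Big/\tr(\operatorname{Im}\iota_U),\qquad o(\varphi)=[\tr(\beta)].
\]
By (C), the denominator consists of one diagonal copy of $\Z^2$ for each torus component of $S$. In particular $\Pi$ is torsion-free.

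\begin{lem}\label{kernel}
If $c$ and $d$ are not isotopic, then $\Ker o=R$. If they are isotopic, then $t_c^2\in R$ and $\Ker o=R\cup Rt_c$.
\end{lem}

\begin{proof}
We have $R\subset\Ker o$ by Lemma \ref{braid}. Conversely, let $o(\varphi)=1$, and choose $\beta$ with $\tr(\beta)=1$. We claim that $p_V(\beta)=1$.

If $v_1,v_2$ lie in different components of $S$, then $P_V=\pi_1(S,v_1)\times\pi_1(S,v_2)$ and the claim is clear. If they lie in the same sphere, then $P_V$ is trivial. If they lie in the same component of positive genus, then $c$ is non-separating in $\Sigma_d$. By $(*)$ and (B), $p_V(\beta)$ then lies in the image of $\iota_V$. By (C), an element of this image with trivial traces is trivial. This proves the claim, and similarly $p_W(\beta)=1$.

By Lemma \ref{braid}, we can write $\varphi=r\cdot t_c^i\cdot t_d^j$ with $r\in R$. Suppose first that $c$ and $d$ are not isotopic. If $c$ is essential in $\Sigma_d$, then $1=\Phi_d(\varphi)=t_c^i$ gives $i=0$. Otherwise $c$ bounds a one-holed torus containing $d$. An arc $\eta$ in this torus has $\delta(\eta)$ isotopic to $d$, so $t_c^{-1}=\tau_\eta\in R$. Thus $t_c^i\in R$ in both cases, and similarly $t_d^j\in R$.

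If $c$ and $d$ are isotopic, then $t_c=t_d$ is central in $G$ and lies in $\Ker o$. For an arc $\eta$ across the annulus between the curves, $\delta(\eta)$ bounds a disk, so $\tau_\eta=t_c^{-2}$.
\end{proof}

We next show that $o$ is detected by the group $\pi=\pi_1(\Sigma)/\langle\!\langle c,d\rangle\!\rangle$.

\begin{lem}\label{inner}
If $\varphi\in K$ induces an inner automorphism of $\pi$, then $o(\varphi)=1$.
\end{lem}

\begin{proof}
Let $Y$ be obtained from $S$ by attaching an edge from $v_1$ to $v_2$ and an edge from $w_1$ to $w_2$. Collapsing the circles parallel and close to $c$ and $d$ gives a map $\Sigma\to Y$, which identifies $\pi$ with $\pi_1(Y)$. The diffeomorphism $\mu$ induces the map $\nu:Y\to Y$ which is $\mu_S$ on $S$ and the identity on the edges. Let $\tr(\beta)=(a_x)$. For $x,y\in U$ we have
\[
\nu(\omega)\simeq a_x^{-1}\omega a_y\quad\text{for every path $\omega$ in $S$ from $x$ to $y$.}
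\]
By assumption there are $u_x\in\pi_1(Y,x)$ such that
\[
\nu(\omega)\simeq u_x^{-1}\omega u_y\quad\text{for every path $\omega$ in $Y$ from $x$ to $y$.}
\]

Let $S'$ be a component of $S$ of positive genus, and put $z_x=u_xa_x^{-1}$ for $x\in U\cap S'$. The two formulas give $z_x^{-1}\omega z_y\simeq\omega$ for paths in $S'$. So $z_x$ centralizes the non-trivial free factor $\pi_1(S',x)$ of $\pi_1(Y,x)$, and therefore lies in the center of $\pi_1(S',x)$. Hence $z_x=1$ unless $S'$ is a torus, and on a torus all the $z_x$ are the same element of $\Z^2$. After multiplying $\beta$ by loops of translations, we have $u_x=a_x$ on all components of positive genus.

Fix $x\in U\cap S'$. There is a path $\omega$ which starts along the edge at $x$, runs only through edges and spheres, never traverses an edge twice in succession, and ends at a point $y\in U$ on a component of positive genus. Indeed, if the first edge ends on a sphere, this sphere contains two or three points of $U$, because $c$ and $d$ are essential. In the first case $c$ and $d$ are isotopic, and the other edge leads to a component of positive genus. In the second case we go around the other edge, which is attached to the sphere at both ends, and return to $x$.

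Since spheres are simply connected, $\nu(\omega)\simeq\omega$, that is, $a_x^{-1}\omega a_y\simeq\omega$. The space $Y$ is a graph of spaces with trivial edge groups, and $\omega$ is reduced and crosses an edge. Uniqueness of normal forms gives $a_x=1$. Traces on spheres are trivial as well, so $o(\varphi)=1$.
\end{proof}

We can now compute the quotient.

\begin{thm}\label{quotient}
\begin{enumerate}
\item If $(c,d)$ is not degenerate, then $K/R\cong\Z^{2k}$, where $k$ is the number of torus components of $S$ meeting both $V$ and $W$.
\item If $(c,d)$ is degenerate, then $o$ is surjective. Thus $K/R\cong\Pi$ if $c$ and $d$ are not isotopic, and $K/(R\cup Rt_c)\cong\Pi$ if they are.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{kernel}, it remains to find the image of $o$.

(1) We claim that $\Push(\beta)$ comes from $K$ if and only if $p_V(\beta)\in\operatorname{Im}\iota_V$ and $p_W(\beta)\in\operatorname{Im}\iota_W$. Necessity follows from $(*)$ and (B). If the conditions hold, a lift $\varphi\in G$ of $\Push(\beta)$ satisfies $\Phi_d(\varphi)=t_c^i$ and $\Phi_c(\varphi)=t_d^j$ by $(*)$, and then $\varphi\cdot t_c^{-i}\cdot t_d^{-j}\in K$.

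For such $\beta$, the traces are trivial off the torus components. On a torus component, the points of $V$ have a common trace $z_V$, and the points of $W$ have a common trace $z_W$. By Lemma \ref{braid} all values occur. The class in $\Pi$ records exactly the differences $z_V-z_W\in\Z^2$ on the tori meeting both sets.

(2) Push the points of $U$ along arbitrary prescribed loops, by a diffeomorphism of $S$ which is the identity on the disks $D_x$ and on the sphere components. The corresponding element of $G$ is supported outside the annulus between $c$ and $d$, or outside the one-holed torus. It becomes isotopic to the identity after surgery along either curve, so it lies in $K$.
\end{proof}

\begin{rem}\label{length}
Suppose that a component $S'$ of positive genus contains points $v\in V$ and $w\in W$. Forget the other two points of $U$, and regard $\pi_1(S'\setminus\{w\},v)$ as a subgroup of $\Mod(S',\{v,w\})$ by pushing $v$. Then $R$ maps onto the normal closure of a loop around $w$. This is the fundamental group of a plane with infinitely many punctures, so $R$ is not finitely generated (compare \cite{Sc}). The sum of the winding numbers around the punctures sends each eyeglass twist to $0$ or $\pm1$. Hence, if $\eta$ joins $D_v$ to $D_w$, the element $\tau_\eta^m$ requires at least $|m|$ of the moves in \cite[Lemma 3.8]{H}, each of which realizes one twist.
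\end{rem}

\section{Fibrations over the annulus with two circles of folds}\label{annulus}

Let $h:N\to I$ be a Morse function on a $3$-manifold with $h^{-1}(\partial I)=\partial N$ and with two critical points $p_1,p_2$ of indices $1,2$, where $h(p_1)<\frac12<h(p_2)$. Let $\Sigma=h^{-1}(\frac12)$, and let $\xi$ be a gradient-like vector field for which the ascending disk of $p_1$ and the descending disk of $p_2$ meet $\Sigma$ in $c$ and $d$. By Lemma \ref{lift} and \cite[Lemma 4.7]{Mi}, a fibration has the form $h\times\id:N\times I\to I\times I$ over any band.

The trajectories through $\Sigma^\circ$ form a product $\Sigma^\circ\times I$ on which $h$ is the projection. The closure of its complement has two components $N_1\ni p_1$ and $N_2\ni p_2$. For a diffeomorphism $\mu$ supported in $\Int\Sigma^\circ$, let $\hat\mu:N\to N$ be $\mu\times\id$ on $\Sigma^\circ\times I$ and the identity on $N_1\cup N_2$.

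We reverse the order of the critical points as in \cite[Theorem 4.1]{Mi}. Let $\chi:N\to I$ be a smooth function which is constant on trajectories, vanishes outside $N_1$, and equals $1$ near the trajectories to or from $p_1$. Let $\kappa$ be a diffeomorphism of $I$, equal to the identity near $\partial I$, with $\kappa(h(p_1))>h(p_2)$. For $\lambda\in I$ put
\[
h_\lambda=h+\lambda\chi\cdot(\kappa\circ h-h).
\]
Then $\xi h_\lambda=(1-\lambda\chi+\lambda\chi\,\kappa'(h))\,\xi h$, so $h_\lambda$ is a Morse function with the same critical points and indices as $h$. It equals $h$ near $\partial N$ and outside $N_1$. The value $h_\lambda(p_1)$ increases linearly with $\lambda$ and passes $h(p_2)$. Note that $h_\lambda\circ\hat\mu=h_\lambda$ for all $\lambda$ and all $\mu$.

\begin{lem}\label{path}
Every element of $R$ has a representative $\mu$, supported in $\Int\Sigma^\circ$, for which there is an isotopy $\Psi_r$ $(r\in I)$ of $N$ with $\Psi_0=\id$, $\Psi_1=\hat\mu$ and $h_1\circ\Psi_r=h_1$ for all $r$.
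\end{lem}

\begin{proof}
The property passes to products and inverses, so it suffices to treat $\tau_\eta$. Choose $b$ with $h_1(p_2)<b<h_1(p_1)$. The level $h_1^{-1}(b)$ consists of $\Sigma^\circ\times\{b\}$, two disks in $N_1$ and two disks in $N_2$. We identify it with $S$. Let $E\subset S$ be the disk bounded by $\delta(\eta)$ which contains $D_v\cup\eta\cup D_w$. Represent $\tau_\eta$ by a product $\mu$ of twists along curves in the interior of $E\setminus(D_v\cup D_w)$ parallel to its three boundary circles.

In the annulus $E\setminus D_v$, the twist around $D_w$ is trivial and the other two cancel. So there is an isotopy $\alpha_r$ from $\id$ to $\mu$ with compact support in $\Int E\setminus D_v$. In the same way, there is one, $\alpha'_r$, with compact support in $\Int E\setminus D_w$. Choose $\varepsilon>0$ so that $[b-\varepsilon,b+\varepsilon]$ contains no critical value of $h_1$. By (C), there is a smooth family $H_{r,u}$ $(r,u\in I)$ of diffeomorphisms of $E$, equal to the identity near $\partial E$, such that
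\[
H_{0,u}=\id,\qquad H_{1,u}=\mu,\qquad
H_{r,u}=\begin{cases}\alpha_r&(u\geq b+\varepsilon),\\ \alpha'_r&(u\leq b-\varepsilon).\end{cases}
\]

Let $(x,u)$ denote the point with $h_1=u$ on the trajectory through $x\in E$. It exists for all $x$ if $|u-b|\leq\varepsilon$, for $x\notin D_v$ if $u\geq b$, and for $x\notin D_w$ if $u\leq b$. Therefore the formula $\Psi_r(x,u)=(H_{r,u}(x),u)$ extends by the identity to a diffeomorphism of $N$. It preserves $h_1$, and $\Psi_1=\hat\mu$ because $h_1=h$ on $\Sigma^\circ\times I$.
\end{proof}

\begin{lem}\label{single}
Let $Q$ be a band of $F$, and let $\psi\in R$. A single $R_2$-move over $Q$ changes $F$ into a fibration $F'$ with $\theta_{F'}=\theta_F\circ\psi$.
\end{lem}

\begin{proof}
Write $F=h\times\id$ over $Q$, so that $\theta_F=\id$. Apply Lemma \ref{path} to $\psi^{-1}$. Take smooth functions $\rho,\sigma:I\to I$ as follows. The function $\rho$ vanishes near $\partial I$, equals $1$ on $[\frac13,\frac23]$, and is strictly monotone on the two intervals where $0<\rho<1$. The function $\sigma$ equals $0$ on $[0,\frac13]$ and $1$ on $[\frac23,1]$. For $t\in I$ define
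\[
f_t(x,s)=\bigl(h_{t\rho(s)}(x),\,s\bigr),\qquad
\tilde f_t(x,s)=\bigl(h_{(1-t)\rho(s)}(\Psi_{\sigma(s)}(x)),\,s\bigr).
\]
For $s\in[\frac13,\frac23]$, we have $\rho(s)=1$, and $\Psi_{\sigma(s)}$ preserves $h_1$. For the other $s$, the map $\Psi_{\sigma(s)}$ is $\id$ or $\hat\mu$ and preserves every $h_\lambda$. Hence $\tilde f_0=f_1$, and both homotopies are constant near the boundary of $N\times I$.

The singular image of $f_t$ consists of the graphs of $s\mapsto h_{t\rho(s)}(p_i)$ for $i=1,2$. That of $\tilde f_t$ is the same as that of $f_{1-t}$. Thus $f_t$ creates one bigon and $\tilde f_t$ removes it. (As in \cite{H}, the arcs first touch along a segment. To make the tangency quadratic, perturb $t\rho(s)$ for $0<t<1$; this does not affect the end maps.)

Put $F'=\tilde f_1$. Its fiber over $(\frac12,s)$ is $\Psi_{\sigma(s)}^{-1}(\Sigma)\times\{s\}$. So its parallel transport is $\Psi_1^{-1}|_\Sigma=\mu^{-1}$, which represents $\psi$.
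\end{proof}

We turn to the converse. Put $M=N\times S^1$ and $f=h\times\id:M\to I\times S^1$. A \emph{fibration of type $(c,d)$} is a wrinkled fibration $f':M'\to I\times S^1$ whose singular set consists of folds and is mapped diffeomorphically onto the singular image of $f$, together with an identification $f'^{-1}(\frac12,0)\cong\Sigma$ under which the vanishing cycles along $I\times\{0\}$ are $c$ and $d$, in this order. Its \emph{monodromy} $\varphi\in\Mod(\Sigma)$ is that along $\gamma=\{\frac12\}\times S^1$. It preserves the isotopy classes of $c$ and $d$.

By Lemma \ref{lift}, $M'$ fibers over $S^1$. The fiber is obtained from a collar of $\Sigma$ by attaching $2$-handles along $c$ and $d$, so its fundamental group is $\pi$. Hence
\begin{equation}\label{semi}
\pi_1(M')\cong\pi\rtimes\Z,
\end{equation}
where the generator of $\Z$ acts by the automorphism induced by $\varphi$.

\begin{lem}\label{necessary}
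If $M'=M$ and $f'=f$ near $\partial M$, then $\varphi\in\Ker o$.
\end{lem}

\begin{proof}
The boundary monodromies are trivial, so $\Phi_c(\varphi)=1$ and $\Phi_d(\varphi)=1$ by (D). A loop $\{x\}\times S^1\subset\partial M$ is central in $\pi_1(M)$ and projects to the generator of $\Z$ in \eqref{semi}. So $\varphi$ induces an inner automorphism of $\pi$.

If $c$ is non-separating, the intersection number with $c$ is a non-zero homomorphism $\pi\to\Z$. It is invariant under $\varphi$, so $\varphi$ preserves the orientation of $c$. If $c$ is separating, the same follows from $\Phi_c(\varphi)=1$. Arguing likewise for $d$, we obtain $\varphi\in K$, and Lemma \ref{inner} applies.
\end{proof}

\begin{lem}\label{parity}
If $c$ and $d$ are isotopic, $M'=M$ and $f'=f$ near $\partial M$, then $\varphi\neq t_c$.
\end{lem}

\begin{proof}
Trivialize $TN$. This gives an $S^1$-invariant trivialization of $TM$. Let $\mathcal V$ be the space of non-zero vectors in $\Ker df'$ at regular points of $f'$. Such a vector, its quarter turn in $\Ker df'$, and the horizontal lifts of the coordinate vectors of $I\times S^1$ form a frame of $TM$; here we use an $S^1$-invariant metric. Comparing this frame with the trivialization, we obtain a homomorphism
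\[
\epsilon:H_1(\mathcal V)\longrightarrow\pi_1(GL_4^+(\mathbb R))=\Z/2.
\]
It vanishes on loops $\{x\}\times S^1\subset\partial M$ with a constant vector. It equals $1$ on $c$ with its tangent vector. Indeed, this loop is homotopic to a small circle $x^2+y^2=\mathrm{const}$, $t=z=0$ in a fold chart, along which the frame makes one full rotation.

Suppose that $\varphi=t_c$. Then $f'^{-1}(\gamma)$ is the mapping torus of a standard twist supported in $A_c$. By (A), we can choose this identification so that the vanishing cycle of the first fold is $c$ in every fiber. Take points $x_0,x_1$ on the two circles of $\partial A_c$. Let $\ell_i$ be the loop $\{x_i\}\times S^1$, equipped with the vector tangent to $\partial A_c$. The rotation field of $A_c$ is invariant under the twist, so it maps the mapping torus of $A_c$ into $\mathcal V$. In the homology of that mapping torus we have $[\ell_1]=[\ell_0]\pm[c]$. Therefore
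\begin{equation}\label{jump}
\epsilon(\ell_1)=\epsilon(\ell_0)+1.
\end{equation}
If $c$ is non-separating, then $\ell_0$ and $\ell_1$ are homotopic in $\mathcal V$ through the product $(\Sigma\setminus\Int A_c)\times S^1$. This contradicts \eqref{jump}.

Suppose that $c$ is separating. Let $T_i$ be the component of $\Sigma\setminus\Int A_c$ containing $x_i$, and let $S_i$ be $T_i$ capped with a disk. Both $S_i$ have positive genus, and $\pi_1(N)=\pi_1(S_0)*\pi_1(S_1)$. Horizontal lifts carry $T_i\times S^1$ through regular points into a component $S_i\times S^1$ of $f^{-1}(\{0\}\times S^1)$. This gives a loop of embeddings $T_i\to S_i$. By isotopy extension and (C), it comes from a loop in $\Diff_0(S_i)$. We claim that the latter is null-homotopic.

By (C), we may assume that $S_i$ is a torus and that the loop consists of translations, with trace $a\in\pi_1(S_i)$. Then $\ell_i$ represents $(a,1)\in\pi_1(N)\times\Z=\pi_1(M)$. On the other hand, $t_c$ acts trivially on $\pi$ with base point $x_i$, so $\ell_i$ is central by \eqref{semi}. Since $\pi_1(N)$ has trivial center, $a=1$. This proves the claim.

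Thus each $\ell_i$ is homotopic in $\mathcal V$ to a loop in $\partial M$ with a constant vector. So $\epsilon(\ell_0)=\epsilon(\ell_1)=0$, which again contradicts \eqref{jump}.
\end{proof}

These lemmas give our main theorem.

\begin{thm}\label{main}
Let $c,d$ be disjoint essential simple closed curves in a closed connected surface $\Sigma$ of any genus. For $\varphi\in\Mod(\Sigma)$ the following are equivalent.
\begin{enumerate}
\item $\varphi\in R$.
\item A single $R_2$-move changes $f$ into a fibration with monodromy $\varphi$.
\item $\varphi$ is the monodromy of some fibration of type $(c,d)$ on $M$ which agrees with $f$ near $\partial M$.
\end{enumerate}
Moreover, if $c$ and $d$ are isotopic, then $t_c\notin R$.
\end{thm}

\begin{proof}
Lemma \ref{single} shows that (1) implies (2), and (2) clearly implies (3). Assume (3). By Lemmas \ref{necessary} and \ref{kernel}, either $\varphi\in R$, or $c$ and $d$ are isotopic and $\varphi\in Rt_c$. In the second case, apply Lemma \ref{single} to a band of $f'$ to change the monodromy into $t_c$. This contradicts Lemma \ref{parity}. The last assertion follows from Lemma \ref{parity} and the implication from (1) to (3).
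\end{proof}

Theorems \ref{quotient} and \ref{main} give the table in the introduction. The result also applies inside an arbitrary fibration.

\begin{cor}\label{local}
Let $Q$ be a band of a wrinkled fibration $F$. As $F'$ ranges over all modifications over $Q$, the element $\theta_F^{-1}\circ\theta_{F'}$ ranges exactly over $R$. Each value is attained by a single $R_2$-move.
\end{cor}

\begin{proof}
Write $F=h\times\id$ over $Q$ and glue the two ends of $N\times I$. Then $F'$ gives a fibration as in Theorem \ref{main}(3), with monodromy $\theta_F^{-1}\circ\theta_{F'}$. The rest is Lemma \ref{single}.
\end{proof}

Every $\varphi\in K$ is the monodromy of a fibration of type $(c,d)$ with trivial boundary monodromies, namely the mapping torus of $\hat\mu$. When $o(\varphi)\neq1$, such a fibration lives on a different manifold.

\begin{cor}
Let $\varphi\in K$ satisfy $o(\varphi)\neq1$. Then the total space of a fibration of type $(c,d)$ with monodromy $\varphi$ is not homotopy equivalent to $M$.
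\end{cor}

\begin{proof}
Since $\Pi\neq1$, the surface $S$ has a component of positive genus. Either the dual graph of $c\cup d$ contains a cycle, or it is a tree whose two leaves have positive genus. In both cases $\pi$ is a non-trivial free product and has trivial center. Since $\Pi$ is torsion-free, Lemma \ref{inner} shows that no non-zero power of $\varphi$ induces an inner automorphism of $\pi$. So the group \eqref{semi} has trivial center, while $\pi_1(M)=\pi\times\Z$ does not.
\end{proof}

\section{Vanishing cycles after flip and slip}\label{flip}

Let $f:X\to D^2$ be a wrinkled fibration whose singular set is a circle with $n\geq0$ cusps, on which $f$ is injective. Assume that the fiber over $\partial D^2$ is a connected surface $\Sigma_g$ containing the vanishing cycles $c_1,\dots,c_{n+1}$, read once around the circle, and that $c_1$ is essential. The inner fiber $S$ is obtained by surgery along $c_1$. Baykur's \emph{flip and slip} \cite{Ba2} changes $f$ into a fibration $\tilde f$ with $n+4$ cusps and inner fiber $\Sigma_{g+1}$.

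We recall the description of $\tilde f$ in \cite[Theorems 4.1(1) and 4.3(1)]{H}, which holds in all genera. Take an arc $\alpha\subset\Sigma_g$ crossing $c_1$ once, and form $\Sigma_{g+1}$ by attaching a tube at its ends. Let $d$ be the meridian of the tube, and let $\tilde\alpha$ be the curve obtained by closing $\alpha$ through the tube. Let $\tilde c_1=c_1,\tilde c_2,\dots,\tilde c_{n+1}$ be lifts of the $c_i$ to $\Sigma_{g+1}\setminus d$ such that consecutive lifts meet once. Put
\[
L=t_{t_{\tilde c_1}(\tilde c_2)}\cdots t_{t_{\tilde c_n}(\tilde c_{n+1})},\qquad
\mathcal D(\varphi)=\bigl(\tilde c_1,\dots,\tilde c_{n+1},\,L(\varphi^{-1}(\tilde\alpha)),\,d,\,\tilde\alpha\bigr),
\]
where $L=1$ if $n=0$. We call $\varphi\in\Mod(\Sigma_{g+1})$ \emph{admissible} if it preserves $\tilde c_1$ and $d$ and satisfies
\[
\Phi_{\tilde c_1}(\varphi)=1,\qquad\Phi_d(\varphi)=\hat\varphi_0^{-1}.
\]
Here $\hat\varphi_0=\varphi_0\cdot(t_{t_{c_1}(c_2)}\cdots t_{t_{c_n}(c_{n+1})})^{-1}$, and $\varphi_0$ is the monodromy along $\partial D^2$. Hayano's result states that, for suitable choices of these data, the vanishing cycles of $\tilde f$ are $\mathcal D(\varphi_1)$ for some admissible $\varphi_1$. We fix such choices.

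Let $K$ and $R$ be the groups of the pair $(\tilde c_1,d)$. The two curves are non-separating and not isotopic, and surgery along both gives $S$. So the admissible elements form the coset $\varphi_1K$. By Theorem \ref{quotient}, $K/R\cong\Z^{2k}$, where $k$ is the number of torus components of $S$. Let $Q$ be a band of $\tilde f$ crossing the inner region from the fold of $\tilde c_{n+1}$ to that of $d$. For $n=0$, we take the rectangle in which the slip is performed, so that all slips over $Q$ give modifications of one another.

\begin{thm}\label{slip}
\begin{enumerate}
\item The sequences of vanishing cycles of the modifications of $\tilde f$ over $Q$ are exactly the $\mathcal D(\varphi)$ with $\varphi\in\varphi_1R$. Each is reached by a single $R_2$-move.
\item If $k=0$, every admissible element occurs. If $k>0$, the admissible elements fall into cosets of $R$ indexed by $\Z^{2k}$, and elements of different cosets give non-isotopic curves $L(\varphi^{-1}(\tilde\alpha))$.
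\end{enumerate}
\end{thm}

\begin{proof}[Proof of $\mathrm{(1)}$]
Take the reference fiber on the side of $Q$ containing the fold of $\tilde\alpha$. We can choose the reference paths so that only the one for $\alpha'=L(\varphi_1^{-1}(\tilde\alpha))$ passes through $Q$. By Corollary \ref{local}, modifications replace $\alpha'$ by $\psi(\alpha')$, where $\psi$ ranges over $R(\tilde c_{n+1},d)$. The element $L$ fixes $d$ and sends $\tilde c_1$ to $\tilde c_{n+1}$, since $t_{t_a(b)}(a)=b$ for curves meeting once. Hence $R(\tilde c_{n+1},d)=L\circ R\circ L^{-1}$. As $\varphi_1$ normalizes $R$, the statement follows.
\end{proof}

\begin{proof}[Proof of $\mathrm{(2)}$]
It remains to show that an element $\psi\in K$ fixing $\tilde\alpha$ lies in $R$. It has a representative $\mu$ which is the identity near $\tilde c_1\cup\tilde\alpha\cup d$. The curve $\tilde\alpha$ gives two arcs in $S$ from $V$ to $W$, which are fixed by $\mu_S$, and each component of $S$ contains at least one of them. Hence $z_V=z_W$ on every torus component, in the notation of the proof of Theorem \ref{quotient}. So $o(\psi)=1$, and $\psi\in R$ by Lemma \ref{kernel}.
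\end{proof}

As in the proof of \cite[Theorem 4.1(2)]{H}, we count a slip followed by an $R_2$-move over $Q$ as a slip. If the first slip is the homotopy $f_{1-t}$ in the proof of Lemma \ref{single}, one can instead replace it by $\tilde f_t$, and no additional move is needed.

\begin{cor}
Suppose that $n=0$ and that no component of $S$ is a torus. For every choice of $\alpha$ and of the tube, and for every admissible $\varphi$, some flip and slip of $f$ has vanishing cycles $\mathcal D(\varphi)$. In particular, \cite[Theorem 4.1(2)]{H} holds for $g=1$ and essential $c_1$, without auxiliary sections.
\end{cor}

\begin{proof}
For one choice this is Theorem \ref{slip}. Any two arcs crossing $c_1$ once are related by an isotopy of $\Sigma_g$ preserving $c_1$: shrink them and slide them along $c_1$. The final map extends over the tubes so as to match the curves $\tilde c_1$, $d$ and $\tilde\alpha$. Conjugation by this extension preserves admissibility.
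\end{proof}

For $n>0$, Theorem \ref{slip} concerns the fixed lifts $\tilde c_i$. We do not discuss changes of these lifts.

\section{Application: Williams diagrams of genus three}\label{appl}

Let $\zeta:X\to S^2$ be a wrinkled fibration with connected fibers whose singular set is a circle on which $\zeta$ is injective. Its \emph{Williams diagram} is the cyclic sequence $(c_1,\dots,c_n)$ of vanishing cycles in the higher genus fiber \cite{Wil2}. If $c_1$ and $c_l$ are disjoint, there is a band joining their folds. By Corollary \ref{local}, the modifications over this band give exactly the diagrams
\[
\bigl(c_1,\psi(c_2),\dots,\psi(c_{l-1}),c_l,\dots,c_n\bigr),\qquad\psi\in R(c_1,c_l).
\]
This describes handleslides in every genus. The following example shows that $R$ cannot be replaced by $K$ in genus three.

\begin{exmp}
Let $S=T^2$, so that $\Sigma=\Sigma_3$. Take parallel essential curves $a_+,a_-$ in $S$ which separate $V$ from $W$, and put $\varphi=t_{a_+}\cdot t_{a_-}^{-1}\in\Mod(\Sigma_3)$. The two curves become isotopic after surgery along $c$ or along $d$, so $\varphi\in K$. In $S$, the map $\varphi$ rotates the annulus containing $V$ once and fixes $W$. Hence $o(\varphi)$ is, up to sign, the class $a$ of $a_+$ in $K/R\cong\pi_1(T^2)$. In particular, $K/R$ is generated by two such bounding pair maps.

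Join $V$ to $W$ by two parallel arcs, each crossing $a_+$ once and missing $a_-$. Close them up through the two tubes to obtain a curve $\tilde\alpha$, and put
\[
\mathcal D_m=(c,\varphi^m(\tilde\alpha),d,\tilde\alpha)\qquad(m\geq0).
\]
Consider a fibration over the disk with one singular circle and with vanishing cycles $\mathcal D_m$ in the inner fiber. Its total space is obtained from $\Sigma_3\times D^2$ by attaching $2$-handles along these curves \cite[Section 3]{Be}. We have $\pi=\langle a,b\mid[a,b]\rangle*\langle x\rangle*\langle y\rangle$, where $x$ and $y$ run through the tubes. In this group $\tilde\alpha=xy^{-1}$ and $\varphi^m(\tilde\alpha)=xa^{m}y^{-1}a^{-m}$, for a suitable orientation of $a$. So the total space has fundamental group
\[
G_m=\langle a,b,x\mid[a,b],\ [x,a^m]\rangle.
\]
The second quotient of the lower central series of $G_m$ is
\[
\Lambda^2\Z^3/\langle a\wedge b,\ m\,x\wedge a\rangle\cong\Z\oplus\Z/m\Z.
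\]
Thus the groups $G_m$ are pairwise non-isomorphic, and $G_m$ does not surject onto $G_0=\Z^2*\Z$ for $m>0$.

This has two consequences. First, let $f$ be as in Section \ref{flip}, with $g=2$, $n=0$, $S=T^2$ and $\varphi_0=1$. All the $\varphi^{-m}$ are admissible, but at most one of the $\mathcal D_m$ can be obtained from $f$ by any homotopy. So \cite[Theorem 4.1(2)]{H} fails for $g=2$.

Second, $\mathcal D_0$ is a Williams diagram of $X_0=(S^2\times T^2)\#(S^1\times S^3)$ \cite[Remark 6.9]{H}. Remove a neighborhood of a lower genus fiber from $X_0$. Cut the rest along a slice $N$ which crosses the folds of $c$ and $d$ and ends on the boundary, and reglue by $\hat\mu$, where $\mu$ represents the appropriate one of $\varphi^{\pm m}$. Since $\varphi\in K$, the boundary monodromy stays trivial, and we can attach $\Sigma_2\times D^2$. We obtain a closed manifold $X_m$ with Williams diagram $\mathcal D_m$. The group $\pi_1(X_m)$ is a quotient of $G_m$, while $\pi_1(X_0)=G_0$. Hence $X_m$ is not homotopy equivalent to $X_0$ for any $m>0$.
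\end{exmp}

\end{document}
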